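\documentclass[aps,pre,onecolumn,amsmath,amssymb]{revtex4-2}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\EE}{\mathbb{E}}

\begin{document}

\title{The Quality Factor Sets the Ultimate Precision of Inertial Heat Engines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Inertia allows autonomous heat engines to violate the thermodynamic uncertainty relation (TUR). We determine how large this violation can be. For underdamped coordinates coupled to discrete states through smooth forces and rates, we prove that the long-time TUR ratio of the output power obeys $\TT\ge1/(1+8Q^2)$. Here $Q$ is a quality factor computed from the equations of motion. For a mechanical system in one bath, it is the largest local frequency divided by the damping rate. The bound holds in any dimension, at any temperatures, and arbitrarily far from equilibrium. It has a finite-time version and reduces to the standard TUR at vanishing mass. We then construct an engine, made of one oscillator and a two-level system, and prove that its true steady state reaches $\TT=[1+o(1)]/(4Q^2)$ at large $Q$, for any efficiency below the Carnot value. The optimal trade-off between power, efficiency, and constancy is thus fixed up to an asymptotic factor of two.
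\end{abstract}

\maketitle

\section{Introduction}

Macroscopic heat engines are judged by their power and efficiency. For microscopic engines, the steadiness of the output is a third criterion, and stochastic thermodynamics ties the three together. Let $j(t)$ be a stationary current averaged over a time $t$, let $\sigma$ be the entropy production rate, and set $k_B=1$. For Markov jump processes and overdamped diffusions, the thermodynamic uncertainty relation (TUR)~\cite{Barato,Gingrich} states that
\begin{equation}
\TT\equiv\frac{\Var[j(t)]\,\sigma t}{2\langle j\rangle^2}
\label{eq:T}
\end{equation}
is at least one. If the current is the power $P$ of an engine running between temperatures $T_+>T_-$, then
\begin{equation}
\TT=\frac{\Var[P(t)]\,t}{\langle P\rangle}\,\frac{\eta_{\rm C}-\eta}{2T_-\eta},
\label{eq:PECT}
\end{equation}
where $\eta$ is the efficiency and $\eta_{\rm C}=1-T_-/T_+$. The inequality $\TT\ge1$ is then the power-efficiency-constancy trade-off (PECT)~\cite{PS}.

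The long-time TUR was conjectured to survive inertia~\cite{Fischer}, but Pietzonka disproved this with a pendulum clock and raised the question of the ultimate bounds on such devices~\cite{Pietzonka}. Electronic counterexamples followed~\cite{Gopal,Scheer}. Cital and Holubec built an autonomous heat engine on this idea and found $\TT\sim10^{-3}$ in simulations~\cite{CH1}. They later showed that a ratchet gated by an equilibrium oscillator reaches $\TT\to0$ as the gating becomes deterministic, assuming separated time scales and neglecting back-action~\cite{CH2}. For the phase of a weakly nonlinear oscillator with velocity-dependent driving and quality factor $Q$, Izumida obtained $\TT\approx1/(4Q^2)$ by phase averaging~\cite{Izumida}. Ham found the same scaling of the cost of precision in electronic oscillators~\cite{Ham}.

These results evaluate $\TT$ for particular designs. They leave open whether more coordinates, stronger nonlinearity, or operation at strong noise could do much better. The known underdamped uncertainty relations do not settle this. They contain further steady-state quantities, such as the dynamical activity or the mean acceleration, or they replace the mean current by a response coefficient~\cite{VuHasegawa,Lee,Dechant,Fu,Vu26}.

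In this work, we solve the optimization problem up to a factor of two. Let $\TT_{\min}(Q)$ be the infimum of the long-time ratio~\eqref{eq:PECT} over all engines of the class defined below whose quality factor is at most $Q$. We prove that
\begin{equation}
\frac{1}{1+8Q^2}\;\le\;\TT_{\min}(Q)\;\le\;\frac{1+o(1)}{4Q^2}.
\label{eq:main}
\end{equation}
The lower bound holds for every $Q$ and is our main result. It restores the TUR and the PECT in their original variables, with a constant that can be computed without solving the dynamics. The upper bound refers to $Q\to\infty$. Its value agrees with Izumida's formula. What is new here is that it is attained by the work output of a thermodynamically consistent engine at any prescribed efficiency, with back-action, counting errors, and stalling all accounted for.

Section~\ref{sec:model} defines the class of systems and the engine, and Sec.~\ref{sec:TD} describes their thermodynamics. The lower bound is proved in Sec.~\ref{sec:TUR}, and the upper bound is obtained in Sec.~\ref{sec:opt}. Section~\ref{sec:exp} discusses experiments, and Sec.~\ref{sec:concl} concludes. Appendices~\ref{app:kato}--\ref{app:noise} contain the technical parts of the proofs. All results are analytical.

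\section{Model}
\label{sec:model}

We consider finitely many mass-weighted coordinates $x_i$, each on a line or a circle, and a variable $d$ with finitely many values. The coordinates obey
\begin{equation}
\dot x_i=v_i,\qquad \dot v_i=f_i(x,d)-\gamma_iv_i+\sqrt{2\gamma_iT_i}\,\xi_i ,
\label{eq:langevin}
\end{equation}
with constants $\gamma_i,T_i>0$ and independent unit white noises $\xi_i$. The forces need not be conservative. The variable $d$ jumps through finitely many channels $\nu$ with rates $k_\nu(x)$, leaving $x$ and $v$ unchanged. Each channel has a reverse $\bar\nu$, and $\ln(k_\nu/k_{\bar\nu})$ is the entropy change of the reservoir that causes the jump, including any degeneracy factor. The generator is
\begin{equation}
L\psi=\sum_i\left[v_i\partial_{x_i}+(f_i-\gamma_iv_i)\partial_{v_i}+\gamma_iT_i\partial_{v_i}^2\right]\psi
+\sum_\nu k_\nu\left[\psi(x,v,d_\nu)-\psi(x,v,d)\right],
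\label{eq:L}
\end{equation}
where the last sum runs over channels leaving $d$ and $d_\nu$ is the target state.

We assume that forces and rates are smooth, that the rates are bounded, and that all derivatives of both are bounded. The system is in a steady state whose density $\rho$ has finite moments and finite entropy production. Averages over $\rho$ are written $\langle\cdot\rangle$.

The currents we study are
\begin{equation}
j(t)=\frac1t\Big\{\sum_ic_i\,[x_i(t)-x_i(0)]+\sum_\nu c_\nu N_\nu(t)\Big\},\qquad c_{\bar\nu}=-c_\nu .
\label{eq:j}
\end{equation}
The weights are constants, angles are unwrapped, and $N_\nu$ counts jumps. This covers the power delivered to a constant load, by a rotor or by a ratchet, and the reading of a clock hand.

To define the quality factor, form a matrix $K(x,d)$ with one row for each coordinate and one column for each coordinate and each channel leaving $d$:
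\begin{equation}
K_{ij}=\sqrt{\frac{T_i}{\gamma_i^3\gamma_jT_j}}\;\partial_{x_i}f_j,\qquad
K_{i\nu}=\sqrt{\frac{2T_i}{\gamma_i^3k_\nu}}\;\partial_{x_i}k_\nu,\qquad
Q^2\equiv\sup_{x,d}\|K(x,d)\|.
\label{eq:Q}
\end{equation}
Here $\|\cdot\|$ is the largest singular value, and $K_{i\nu}=0$ where $k_\nu=0$. For equal temperatures and damping rates and position-independent jump rates, $Q=\omega_{\max}/\gamma$ with $\omega_{\max}^2=\sup\|\nabla f\|$. This is the usual quality factor of the stiffest mode. In general, $Q$ does not depend on the units. At fixed friction coefficients and physical forces, $Q^2$ is proportional to the overall mass scale.

The engine that proves the upper bound has one coordinate and two states $d=\pm1$. We use units in which its bare frequency is one and its amplitude is close to one. The oscillator is damped by the cold bath at a small rate $\gamma$. Set
\begin{equation}
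x_0=\gamma^{2/5},\qquad \ell=\gamma^{1/3},\qquad \Delta=\pi\gamma/2 .
\label{eq:scales}
\end{equation}
The force derives from a potential $U_d$ with $U_d(0)=0$:
\begin{equation}
f_d(x)=-U_d'(x)=-x+h(x)+d\,g(x).
\label{eq:force}
\end{equation}
The two smooth functions $g$ and $h$ play the following roles.
\begin{itemize}
\item The \emph{impulse} $g\ge0$ is even and supported in $[-x_0,x_0]$. It satisfies $\int g\,dx=\Delta$, $g=O(\Delta/x_0)$, and $g'=O(\Delta/x_0^2)$.
\item The odd function $h$ flattens the bottom of the well, so that a stalled engine faces no barrier to restarting. It equals $x$ on $[0,x_0]$ and vanishes for $x\ge\ell$. For $x>x_0$, it satisfies $0\le h<x$, $h\le2x_0$, and $-O(x_0/\ell)\le h'\le1$.
\end{itemize}

As in Refs.~\cite{CH1,CH2}, the state $+$ is raised by an energy $\epsilon_0$ and has degeneracy $G$. We treat its entropy $\ln G$ as a real parameter. The hot bath acts on the two-level system when $x<-x_0$, where we call $-\to+$ a forward jump. The cold bath acts when $x>x_0$, where $+\to-$ is forward. As in the ratchet of Ref.~\cite{CH2}, each forward jump lifts a load by an energy $w$ and each backward jump lowers it. The rates out of state $d$ are
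\begin{equation}
k_{\rm f}=\frac{\chi(d\,x)^2}{T_-},\qquad k_{\rm b}=e^{-A}\,\frac{\chi(-d\,x)^2}{T_-},\qquad A=\frac{\gamma^2}{T_-}.
\label{eq:rates}
\end{equation}
The smooth gate $\chi$ vanishes for $x\le x_0$, is positive for $x>x_0$, equals one for $x\ge2x_0$, and has $\chi'=O(1/x_0)$. The net number of forward jumps is $N(t)$. The current is $j=N/t$ and the power is $P=wj$.

For this engine, $\sup|f_d'|=1+o(1)$, because $x_0/\ell\to0$ and $\Delta/x_0^2\to0$. At most one channel is open at each $(x,d)$, so $\gamma^4\|K\|^2\le f_d'^{\,2}+8\gamma\sup\chi'^{\,2}$. The last term is $O(\gamma^{1/5})$. Hence, uniformly in $T_-$,
\begin{equation}
Q=[1+o(1)]/\gamma\qquad(\gamma\to0).
\label{eq:Qengine}
\end{equation}

\section{Thermodynamics}
\label{sec:TD}

In the steady state, the entropy production is the entropy flow into the reservoirs,
\[
\sigma=\sum_i\frac{\gamma_i}{T_i}\big(\langle v_i^2\rangle-T_i\big)+\Big\langle\sum_\nu k_\nu\ln\frac{k_\nu}{k_{\bar\nu}}\Big\rangle .
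\]
Adding $-\langle L\ln\rho\rangle=0$ gives the standard nonnegative form~\cite{Spinney,Shiraishi}
\begin{equation}
\sigma=\sum_i\frac{\gamma_i}{T_i}\langle a_i^2\rangle+\sigma_{\rm J},\qquad
\sigma_{\rm J}=\frac12\sum_\nu\int dx\,dv\,(\Phi_\nu-\Phi_{\bar\nu})\ln\frac{\Phi_\nu}{\Phi_{\bar\nu}}.
\label{eq:sigma}
\end{equation}
Here $\Phi_\nu=k_\nu\rho$ is the flux through channel $\nu$, and $a_i=v_i+T_i\partial_{v_i}\ln\rho$. Integration by parts gives
\begin{equation}
\langle a_i\psi\rangle=\langle v_i\psi-T_i\partial_{v_i}\psi\rangle .
\label{eq:ibp}
\end{equation}

The energetics of the engine are exact. The difference $U_+-U_-$ equals $\Delta$ throughout the hot zone and $-\Delta$ throughout the cold zone. Every forward jump therefore adds $\Delta$ to the mechanical energy. A forward jump in the hot zone absorbs the heat $H_+=\epsilon_0+\Delta+w$, and one in the cold zone releases $H_-=\epsilon_0-\Delta-w$. The rates~\eqref{eq:rates} obey local detailed balance if
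\begin{equation}
\ln G-H_+/T_+=H_-/T_--\ln G=A.
\label{eq:ldb}
\end{equation}
Given any temperature ratio and any $\eta\in(0,\eta_{\rm C})$, both conditions are met by choosing
\begin{equation}
H_+=\frac{2(\Delta+\gamma^2)}{\eta_{\rm C}-\eta},\qquad w=\frac{\eta H_+}{2},\qquad
\epsilon_0=H_+-\Delta-w,\qquad \ln G=A+\frac{H_+}{T_+}.
\label{eq:choice}
\end{equation}
In the steady state, each bath carries half of the net jump rate, so the efficiency is $2w/H_+=\eta$. Friction passes the power $\Delta\langle j\rangle$ to the cold bath, and thus
\begin{equation}
\sigma=\frac{\Delta+\gamma^2}{T_-}\,\langle j\rangle .
\label{eq:sigmaengine}
\end{equation}
The dynamics~\eqref{eq:force}--\eqref{eq:rates} do not depend on the chosen $\eta$.

\section{Thermodynamic uncertainty relations}
\label{sec:TUR}

\emph{For every system of Sec.~\ref{sec:model} with $0<Q<\infty$, every current~\eqref{eq:j} with nonzero mean, and every $t>0$,}
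\begin{equation}
(1+8Q^2)\,\TT(t)\;\ge\;\Big(1+\frac{1}{2\sqrt{\gamma_{\min}t}}\Big)^{-2}
-\frac{2\sqrt{1+4Q^2}}{Q^2}\,\frac{\sigma\Lambda^2}{\langle j\rangle^2\,t},
\label{eq:finite}
\end{equation}
\emph{where $\gamma_{\min}=\min_i\gamma_i$ and $\Lambda^2=\sum_iT_ic_i^2/\gamma_i^2$. In particular,}
\begin{equation}
\TT_\infty\equiv\liminf_{t\to\infty}\TT(t)\;\ge\;\frac{1}{1+8Q^2}.
\label{eq:bound}
\end{equation}
The proof works with any positive upper bound on $Q$, so Eq.~\eqref{eq:bound} also holds for $Q=0$.

The idea is as follows. The variance measures how sensitive the current is to a change of velocity. The mean current also involves its sensitivity to a change of position. We show that the stiffness limits the ratio of these two sensitivities. Coupling position and velocity derivatives in this way is an idea from the theory of hypocoercivity~\cite{Villani}.

\emph{Step 1: sensitivities and variance.} Fix $t$. For $0\le s\le t$, let $\phi(s,x,v,d)$ be the expected increment of the integrated current between $s$ and $t$, given the state at time $s$. With $\LL=\partial_s+L$, it solves
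\begin{equation}
\LL\phi+\sum_ic_iv_i+\sum_\nu k_\nu c_\nu=0,\qquad\phi|_{s=t}=0.
\label{eq:backward}
\end{equation}
The function $\phi$ is smooth and its derivatives grow at most polynomially. This is standard for diffusions whose coefficients have bounded derivatives, and it carries over through the convergent expansion in the bounded jump operator. Hence all averages below exist, and $\frac{d}{ds}\langle\psi\rangle=\langle\LL\psi\rangle$ for every function $\psi$ that we use.

Define
\begin{equation}
p_i=\partial_{v_i}\phi,\qquad q_i=\partial_{x_i}\phi+c_i,\qquad
\delta_\nu=\phi(s,x,v,d_\nu)-\phi(s,x,v,d)+c_\nu .
\end{equation}
Differentiating Eq.~\eqref{eq:backward} gives
\begin{equation}
\LL p_i=\gamma_ip_i-q_i,\qquad
\LL q_i=F_i\equiv-\sum_j(\partial_{x_i}f_j)\,p_j-\sum_\nu(\partial_{x_i}k_\nu)\,\delta_\nu ,
\label{eq:pq}
\end{equation}
with $p_i=0$ and $q_i=c_i$ at $s=t$. Write $(\psi,\psi')=\int_0^t\langle\psi\psi'\rangle\,ds$ and $\|\psi\|^2=(\psi,\psi)$.

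The current accumulated up to time $s$, plus $\phi$, is a martingale that ends at $t\,j(t)$. Its quadratic variation yields the familiar estimate (see, e.g., Ref.~\cite{Vu26})
\begin{equation}
\frac{t^2}{2}\Var[j(t)]\ge\mathcal D\equiv\sum_i\gamma_iT_i\|p_i\|^2+\mathcal D_{\rm J},\qquad
\mathcal D_{\rm J}=\frac12\int_0^t\Big\langle\sum_\nu k_\nu\delta_\nu^2\Big\rangle ds .
\label{eq:D}
\end{equation}
Let $Y$ be the vector with components $\sqrt{\gamma_jT_j}\,p_j$ and $\sqrt{k_\nu/2}\,\delta_\nu$. Then $\mathcal D=\int_0^t\langle|Y|^2\rangle ds$, and Eq.~\eqref{eq:Q} gives $\sqrt{T_i/\gamma_i^3}\,F_i=-(KY)_i$. Therefore
\begin{equation}
\sum_i\frac{T_i}{\gamma_i^3}\|F_i\|^2\le Q^4\,\mathcal D .
\label{eq:F}
\end{equation}

\emph{Step 2: an exact formula for the mean current.} Adding $\langle L\phi\rangle=0$ to $\langle j\rangle=\langle\sum_ic_iv_i+\sum_\nu k_\nu c_\nu\rangle$, we find at each $s$
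\begin{equation}
\langle j\rangle=\sum_i\big\langle v_iq_i+(f_i-\gamma_iv_i)p_i+\gamma_iT_i\partial_{v_i}p_i\big\rangle+\Big\langle\sum_\nu k_\nu\delta_\nu\Big\rangle .
\label{eq:mean0}
\end{equation}
Consider one coordinate and drop its index. From Eq.~\eqref{eq:pq} and $\partial_xp=\partial_vq$,
\[
\LL(vp)=fp-vq+2\gamma T\partial_vp,\qquad \LL(\partial_vp)=2\gamma\,\partial_vp-2\partial_vq .
\]
Together with Eq.~\eqref{eq:ibp}, these give
\begin{align*}
\frac{d}{ds}\langle ap\rangle&=\langle fp-vq+2T\partial_vq\rangle,\\
\langle a(2q-\gamma p)\rangle&=\langle2vq-\gamma vp-2T\partial_vq+\gamma T\partial_vp\rangle .
\end{align*}
The two right-hand sides add up to the corresponding term of Eq.~\eqref{eq:mean0}. Integrating over $s$, we obtain
\begin{equation}
t\langle j\rangle=\sum_i\Big[(a_i,\,2q_i-\gamma_ip_i)-\langle a_ip_i\rangle_{s=0}\Big]+\int_0^t\Big\langle\sum_\nu k_\nu\delta_\nu\Big\rangle ds .
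\label{eq:mean}
\end{equation}
Every term now contains a factor that vanishes in equilibrium.

\emph{Step 3: stiffness controls the position sensitivity.} Put $B_i=\|2q_i-\gamma_ip_i\|$. Appendix~\ref{app:kato} derives from Eq.~\eqref{eq:pq} the two inequalities
\begin{align}
B_i^2&\le(1+4Q^2)\gamma_i^2\|p_i\|^2+\frac{4\|F_i\|^2}{\gamma_i^2Q^2}+\frac{2\sqrt{1+4Q^2}}{\gamma_iQ^2}\,c_i^2,\label{eq:B}\\
\langle p_i^2\rangle_{s=0}&\le B_i^2/(4\gamma_i).\label{eq:p0}
\end{align}
Multiply Eq.~\eqref{eq:B} by $T_i/\gamma_i$, sum over $i$, and use Eq.~\eqref{eq:F}. The result is
\begin{equation}
\sum_i\frac{T_i}{\gamma_i}B_i^2+\mathcal D_{\rm J}\le(1+8Q^2)\,\mathcal D+\frac{2\sqrt{1+4Q^2}}{Q^2}\Lambda^2 .
\label{eq:sumB}
\end{equation}

\emph{Step 4: the Cauchy--Schwarz inequality.} By Eq.~\eqref{eq:p0}, the $i$th bracket in Eq.~\eqref{eq:mean} is at most $\langle a_i^2\rangle^{1/2}B_i\,[\sqrt t+1/(2\sqrt{\gamma_i})]$ in magnitude. Since $\delta_{\bar\nu}=-\delta_\nu$, the last integrand equals $\frac12\sum_\nu\int(\Phi_\nu-\Phi_{\bar\nu})\delta_\nu\,dx\,dv$. The inequality $(y-y')\ln(y/y')\ge2(y-y')^2/(y+y')$ then bounds the last term by $\sqrt{t\sigma_{\rm J}\mathcal D_{\rm J}}$. Combining the terms with Eq.~\eqref{eq:sigma} gives
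\begin{equation}
t^2\langle j\rangle^2\le\sigma t\,\Big(1+\frac1{2\sqrt{\gamma_{\min}t}}\Big)^2\Big[\sum_i\frac{T_i}{\gamma_i}B_i^2+\mathcal D_{\rm J}\Big].
\end{equation}
Inserting Eqs.~\eqref{eq:sumB} and \eqref{eq:D} proves Eq.~\eqref{eq:finite}. \hfill$\square$

For heat engines, Eqs.~\eqref{eq:PECT} and \eqref{eq:bound} give the inertial PECT
\begin{equation}
\liminf_{t\to\infty}\frac{\Var[P(t)]\,t}{\langle P\rangle}\,\frac{\eta_{\rm C}-\eta}{T_-\eta}\ge\frac{2}{1+8Q^2}.
\label{eq:newPECT}
\end{equation}
The bound is exact at $Q=0$, where driven free diffusion has $\TT_\infty=1$. At small mass, it shows that any violation of the TUR is at most linear in the mass. At fixed $Q$, neither additional coordinates nor stronger driving can bring $\TT_\infty$ to zero.

\section{Parameter regimes for TUR violation}
\label{sec:opt}

We now show that the engine of Sec.~\ref{sec:model} comes within a factor of two of Eq.~\eqref{eq:newPECT}. The limits are taken in the following order: first $t\to\infty$, then $T_-\to0$ at fixed $T_+/T_-$, and last $\gamma\to0$. In our units, small $T_-$ means that the oscillator stores much more than the thermal energy. Because $t\to\infty$ comes first, the result describes the true steady state, including all rare failures.

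Two features of the design matter. First, the jumps occur where $f_+=f_-$, so their random timing does not disturb the oscillator. Second, the impulse acts near $x=0$, so the period is almost independent of the amplitude. The latter is Airy's classical rule for escapements~\cite{Airy}.

Without noise, the engine has a stable cycle with one forward jump per half-period $\tau_*$. Let $Z(s)$ be the time advance of the oscillation per unit velocity kick applied at time $s$ after crossing $x=0$ with $v>0$. Appendix~\ref{app:cycle} shows that, as $\gamma\to0$,
\begin{equation}
\tau_*=\pi+o(1),\qquad Z(s)=-\sin s+o(1),\qquad
\overline{Z^2}\equiv\frac1{\tau_*}\int_0^{\tau_*}Z^2ds=\frac12+o(1).
\label{eq:Z}
\end{equation}
Appendix~\ref{app:noise} proves that, for fixed small $\gamma$ and $T_-\to0$,
\begin{equation}
\langle j\rangle\to\frac1{\tau_*},\qquad
\frac{1}{T_-}\lim_{t\to\infty}t\Var[j(t)]\to\frac{2\gamma\,\overline{Z^2}}{\tau_*^2}.
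\label{eq:weak}
\end{equation}
Combining these with Eqs.~\eqref{eq:Qengine} and \eqref{eq:sigmaengine}, we find
\begin{equation}
\lim_{T_-\to0}\TT_\infty=\frac{\gamma(\Delta+\gamma^2)\,\overline{Z^2}}{\tau_*}=\frac{\gamma^2}{4}[1+o(1)]=\frac{1+o(1)}{4Q^2}.
\label{eq:attained}
\end{equation}
This completes the proof of Eq.~\eqref{eq:main}.

Equation~\eqref{eq:attained} holds for every temperature ratio and uniformly in $\eta\in(0,\eta_{\rm C})$. Rescaling time sets $\langle P\rangle$ to any desired value without changing $Q$, $\eta$, or $\TT_\infty$. The smallest long-time power fluctuations at given power, efficiency, and large $Q$ therefore satisfy
\begin{equation}
\inf\,\Var[P(t)]\,t=\frac{C}{Q^2}\,\frac{T_-\langle P\rangle\,\eta}{\eta_{\rm C}-\eta},\qquad
\frac14-o(1)\le C\le\frac12+o(1).
\label{eq:frontier}
\end{equation}
For example, choosing $\eta_{\rm C}-\eta=1/Q$ gives a family of engines with fixed power whose efficiency gap and power fluctuations both vanish as $1/Q$. Such a limit is known for externally driven cyclic engines~\cite{HR}, and Ref.~\cite{CH2} discusses a related regime with $\eta_{\rm C}\to1$. Here it is reached autonomously at any $\eta_{\rm C}$, and Eq.~\eqref{eq:newPECT} shows that no engine in our class can make the product of the two quantities decay faster than $Q^{-2}$.

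\section{Possible experimental implementation}
\label{sec:exp}

Using Eq.~\eqref{eq:bound} requires only an upper estimate of $Q$, which for a mechanical device follows from its masses, spring constants, and damping rates. A long-time measurement of a current then bounds the dissipation from below by $2\langle j\rangle^2/\{(1+8Q^2)\,t\Var[j(t)]\}$. Conversely, reaching $\TT_\infty=10^{-3}$ requires $Q>11$, whatever the design.

The model of Ref.~\cite{CH1} has kinks and discontinuous rates, so it is not literally in our class. For orientation, its oscillator has $Q^2=(\kappa_x+\kappa_{\alpha x})/\gamma_x^2=2400$. The corresponding floor, $5\times10^{-5}$, lies one order of magnitude below the minimum suggested by the simulations reported there.

Our engine needs a weakly damped spring, a two-state working medium that changes the force near the center of the swing, and a ratchet. The thermoresponsive gel proposed in Ref.~\cite{CH1} is one candidate for the medium. Approaching Eq.~\eqref{eq:attained} is demanding, however. It requires fast switching and a large entropy difference $\ln G$, and the exponents in Eq.~\eqref{eq:scales} were chosen for a short proof rather than for fast convergence.

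\section{Conclusions}
\label{sec:concl}

Inertia weakens the TUR and the PECT by at most the factor $1+8Q^2$, and a heat engine with a single mechanical coordinate asymptotically gains the factor $4Q^2$. The $Q^{-2}$ scaling previously found for particular oscillators is thus the optimum over all engines and clocks in the class considered here.

We have not determined the optimal constant in Eq.~\eqref{eq:frontier}. The bound also assumes constant friction, forces that do not depend on velocity, and constant current weights. Some restriction on the weights is necessary, since velocity-dependent weights give arbitrarily small $\TT_\infty$ even in free diffusion~\cite{Vu26}. Finally, $Q$ is a supremum over configurations and modes, so the bound is loose when the stiffest mode is irrelevant to the current.

\appendix

\section{Control of the position sensitivity}
\label{app:kato}

We prove Eqs.~\eqref{eq:B} and \eqref{eq:p0}, dropping the coordinate index. The argument adapts Kato's inequality $\|M\psi\|^2\le2\|\psi\|\,\|M^2\psi\|$ for dissipative operators $M$ on a Hilbert space~\cite{Kato} to include damping and boundary terms.

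Equation~\eqref{eq:L} implies $\LL\psi^2\ge2\psi\LL\psi$ pointwise. Averaging and integrating over $s$ gives
\begin{equation}
2(\psi,\LL\psi)\le\langle\psi^2\rangle_{s=t}-\langle\psi^2\rangle_{s=0}.
\label{eq:diss}
\end{equation}
Let $r=q-\gamma p=-\LL p$ and $X=(q,r)=\|r\|^2+\gamma(p,r)$. Then
\begin{equation}
B^2=\|\gamma p+2r\|^2=\gamma^2\|p\|^2+4X .
\label{eq:BX}
\end{equation}
Since $B^2-\|\gamma p-2r\|^2=8\gamma(p,r)$, we have $B^2\ge8\gamma(p,r)$. Equation~\eqref{eq:diss} with $\psi=p$ gives $2(p,r)\ge\langle p^2\rangle_{s=0}$. This proves Eq.~\eqref{eq:p0}.

Next, take $\mu>0$ and $\lambda=\mu+\gamma$, and set $\psi=q-\lambda p=r-\mu p$. Then $\LL\psi=F+\lambda r$, and $\psi=c$ at $s=t$. Equation~\eqref{eq:diss} yields
\begin{equation}
\lambda X-\lambda^2(p,r)\le-(\psi,F)+\frac{c^2}{2}
\le\frac{\lambda^2}{\lambda+\mu}\|\psi\|^2+\frac{\lambda+\mu}{4\lambda^2}\|F\|^2+\frac{c^2}{2}.
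\label{eq:young}
\end{equation}
Moreover,
\[
\|\psi\|^2=(q-\lambda p,\,r-\mu p)=X-(\lambda+\mu)(p,r)+\mu^2\|p\|^2 .
\]
When this is inserted into Eq.~\eqref{eq:young}, the terms containing $(p,r)$ cancel, leaving
\begin{equation}
X\le\lambda\mu\|p\|^2+\Big(\frac{\lambda+\mu}{2\lambda}\Big)^2\frac{\|F\|^2}{\lambda\mu}+\frac{\lambda+\mu}{2\lambda\mu}\,c^2 .
\end{equation}
The squared ratio is less than one. Choose $\mu$ so that $\lambda\mu=\gamma^2Q^2$, which gives $\lambda+\mu=\gamma\sqrt{1+4Q^2}$. Equation~\eqref{eq:BX} then gives Eq.~\eqref{eq:B}.

\section{Dynamics of the noiseless engine}
\label{app:cycle}

In this appendix, $o(\cdot)$ and $O(\cdot)$ refer to $\gamma\to0$. The \emph{ideal} dynamics has no noise, no backward jumps, and one forward jump per excursion into a bath zone. By the symmetry $(x,v,d)\to(-x,-v,-d)$, it suffices to follow a half-cycle that starts at $x=0$ with $d=+$ and speed $u>0$. The force is $f_+$ on the way out and $f_-$ on the way back.

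\emph{Return map.} Suppose first that a particle moves from $-x_0$ to $0$ under a force at least as large as $g$, and arrives with speed $u$. The quantity $v+\gamma x$ is nondecreasing, so $v\le u+\gamma x_0$ along the way. The energy balance gives $u^2/2\ge\Delta/2-\gamma x_0(u+\gamma x_0)$. Since $\Delta=\pi\gamma/2$, for small $\gamma$ this implies
\begin{equation}
u>\sqrt\gamma .
\label{eq:umin}
\end{equation}

Now start at $x=0$ with $u\ge\sqrt\gamma$. The particle reaches $x_0$ with speed $u_1\ge u-\gamma x_0$. Beyond $x_0$, the force is negative and at most $2x_0-x$, so the particle turns before $2x_0+u_1$. During the excursion, friction removes at most the energy $2\gamma u_1(x_0+u_1)=o(u_1^2)$. The particle therefore returns to $x_0$ with speed much larger than $\gamma x_0$ and continues to $x=0$, where Eq.~\eqref{eq:umin} applies by symmetry.

In terms of the crossing energy $E=u^2/2$, we obtain a smooth map $R$ of $[\gamma/2,\infty)$ into itself, with return time $\tau(E)$. The flow contracts phase-space area at the rate $\gamma$, and the area flux through $x=0$ is $u\,du=dE$. Hence
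\begin{equation}
R'(E)=e^{-\gamma\tau(E)}\in(0,1).
\label{eq:Rprime}
\end{equation}
For $E\in[1/4,1]$, the motion tends uniformly to that of the undamped harmonic oscillator. Thus $\tau=\pi+o(1)$ and
\[
R(E)-E=\Delta-\gamma\int_0^\tau v^2ds=\pi\gamma\left[\tfrac12-E+o(1)\right].
\]
It follows that $R$ has a unique fixed point $E_*=1/2+o(1)$, which attracts every compact subset of $[\gamma/2,\infty)$ uniformly. We write $\tau_*=\tau(E_*)$.

\emph{Isochronism.} Let $\omega=\sqrt{1-\gamma^2/4}$ and $b=v+\gamma x/2+i\omega x$. Then $\dot b=(i\omega-\gamma/2)b+h+d\,g$. The argument of $b$ advances by $\pi$ in a half-cycle, which gives the exact relation
\begin{equation}
\tau(E)=\frac\pi\omega+\int_0^{\tau}\frac{(h+d\,g)\,x}{|b|^2}\,ds .
\end{equation}
Only the two passages through $0\le x\le\ell$ contribute. There we substitute $ds=dx/|v|$, where $v(x)$ solves $v\,dv/dx=f_d-\gamma v$ with speed $\sqrt{2E}$ or $\sqrt{2R(E)}$ at $x=0$. Near $E_*$, both $|v|$ and $|b|$ are bounded away from zero, and by Eq.~\eqref{eq:Rprime} their $E$-derivatives are $O(1)$. Since $h+d\,g=O(x_0)$,
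\begin{equation}
\tau'(E_*)=O(x_0\ell^2)=O(\gamma^{16/15})=o(\gamma).
\label{eq:iso}
\end{equation}

\emph{Phase response.} Near $E_*$, define $\theta(E)=\sum_{n\ge0}[\tau_*-\tau(R^n(E))]$. The series and its derivatives converge geometrically. By Eqs.~\eqref{eq:Rprime} and \eqref{eq:iso},
\[
\theta'(E_*)=-\frac{\tau'(E_*)}{1-e^{-\gamma\tau_*}}=o(1).
\]
The ideal vector field is smooth in a tube around the half-cycle, because $f_+=f_-$ near the turning point. On this tube, define the phase $\Theta(x,v)$ to equal $\theta(E)$ on the starting section and to grow at unit rate along the flow. On the final section it then equals $\tau_*+\theta(v^2/2)$.

Along the cycle, let $Z=\partial_v\Theta$ and $\tilde Z=\partial_x\Theta$. Differentiating $v\partial_x\Theta+(f_d-\gamma v)\partial_v\Theta=1$ gives
\[
\dot Z=\gamma Z-\tilde Z,\qquad \dot{\tilde Z}=-f_d'\,Z .
\]
Initially $Z=\sqrt{2E_*}\,\theta'(E_*)=o(1)$, and the equation for $\Theta$ then gives $\tilde Z=1+o(1)$. The coefficient $f_d'$ is bounded and equals $-1$ except during a time $O(\ell)$. Therefore $Z=-\sin s+o(1)$, which proves Eq.~\eqref{eq:Z}.

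\section{Current variance}
\label{app:noise}

We prove Eq.~\eqref{eq:weak}. Here $\gamma$ is small and fixed, $T\equiv T_-\to0$, and constants may depend on $\gamma$ but not on $T$. The tools are standard in the theory of weak noise~\cite{FW} and of Markov chains~\cite{MT}.

Let $I$ be a small closed interval centered at $E_*$, so that $R$ maps $I$ into its interior. Let $\Sigma$ be the set of states with $x=0$, $d\,v>0$, and $v^2/2\in I$. Let $S_0$ be the first visit to $\Sigma$, and let $S_{n+1}$ be the first visit after $S_n+1$. The crossing energies $E_n\in I$ form a Markov chain. Step $n$ has duration $\zeta_n=S_{n+1}-S_n$ and net count $\delta N_n$.

\emph{Regular steps.} Let $W$ be the Wiener process driving a step, and let $W^*=\sup_{s\le2\tau_*}|W_s|$. Call the step regular if $\sqrt T\,W^*$ is below a small constant, there is no backward jump, and a forward jump occurs during the first excursion into a bath zone. By Gr\"onwall's inequality, a regular step stays within $C\sqrt T\,W^*$ of the ideal trajectory. The section is crossed transversally, so the step is one half-cycle with $\delta N_n=1$.

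The noise has Gaussian tails, the backward rate is at most $Ce^{-\gamma^2/T}/T$, and the forward rate exceeds $1/(CT)$ for a time at least $1/C$. Hence, for some $c_0>0$,
\begin{equation}
\Pr(\text{irregular}\mid E_n)\le e^{-c_0/T}.
\label{eq:irr}
\end{equation}
The same reasoning applies to half-cycles starting in any compact subset of $[\gamma/2,\infty)$. With $\varkappa=\max_IR'<1$, we also obtain
\begin{equation}
\EE|E_{n+1}-E_*|\le\varkappa\,\EE|E_n-E_*|+C\sqrt T .
\label{eq:contract}
\end{equation}

\emph{Recovery from failures.} We claim that, for every $\beta>0$, every $m$, and small enough $T$,
\begin{equation}
\EE(\zeta_n^m\mid E_n)\le C_{m,\beta}\,e^{m\beta/T}.
\label{eq:moments}
\end{equation}
The force differs from $-x$ by a bounded function. Whatever the jumps, $(x,v)$ is therefore the sum of a decaying transient, a bounded term, and a Gaussian term of variance $O(T)$. Consequently, return times to a large fixed ball have exponential moments, uniformly in $T\le1$. By repeating attempts from this ball, it suffices to show that $\Sigma$ is reached from it within a time independent of $T$ with probability at least $e^{-\beta/T}$.

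To see this, add a small auxiliary force $\alpha d$ with $\alpha>0$, and put $y=d\,x$. Without noise, orbits from the ball stay bounded, uniformly in $\alpha\le1$. Between jumps, $\dot y+\gamma y$ grows at a rate of at least $\alpha/2$ as long as $y\le x_0+\alpha/4$. Indeed, $d\,f_d\ge0$ for $y\le x_0$, and $|f_d'|\le2$. Unless it jumps earlier, the particle thus reaches $y\ge x_0+\alpha/4$ within a time $C/\alpha$. It then stays above $x_0+\alpha/8$ for a time of order $\alpha$. As $T\to0$, a forward jump occurs with probability tending to one, and backward jumps are negligible.

After the jump, $y<-x_0$. By the same monotonicity, the particle reaches $y=0$ within a further time $C/\alpha$, with speed above $\sqrt\gamma$ by Eq.~\eqref{eq:umin}. At this point we remove the auxiliary force. A bounded number of regular half-cycles then leads to $\Sigma$.

The modified process thus succeeds with probability at least $1/2$. By Girsanov's theorem, its relative entropy with respect to the original process is at most $\mathcal H=\alpha^2(2C/\alpha)/(4\gamma T)$. The data-processing inequality shows that the original process succeeds with probability at least $e^{-2\mathcal H}/4$. Choosing $\alpha$ small proves Eq.~\eqref{eq:moments}. The same argument bounds the moments of $S_0$. Since the total jump rate is $O(1/T)$, the moments of $\delta N_n$ obey a bound of the same form.

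\emph{Mixing.} By Eq.~\eqref{eq:contract}, after $O(\ln(1/T))$ steps the chain lies within $C\sqrt T$ of $E_*$ with probability at least $1/2$. Take two starting points in this window and let $t_0=x_0/4$. Jumps before $t_0$ are exponentially unlikely.

Let $D(s)=O(\sqrt T)$ be the cubic with $D(0)=D(t_0)=\dot D(t_0)=0$ and with $\dot D(0)$ equal to the difference of the two initial speeds. If $x(s)$ solves the jump-free equation from the first point, then $x+D$ solves it from the second point with an extra force $O(\sqrt T)$. The two paths end in the same state. By Girsanov's theorem, the two laws of the state at $t_0$ have relative entropy $\mathcal H=O(1)$. Their total variation distance is at most $1-e^{-\mathcal H}/2$~\cite{Tsybakov}.

Hence the chain contracts total variation by a fixed factor every $O(\ln(1/T))$ steps. It has a unique invariant law $\Pi$, and together with Eq.~\eqref{eq:moments} this gives the engine a unique steady state. For any bounded function with zero $\Pi$-mean, the Poisson equation of the chain has a solution bounded by $C\ln(1/T)$ times the supremum of that function. Equation~\eqref{eq:contract} also shows that $\Pi$ concentrates at $E_*$.

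\emph{Variance.} Let $M_n=\sqrt{2\gamma T}\int\partial_v\Theta\,dW$ over step $n$. We stop this integral after a time $2\tau_*$, or earlier if the path leaves the tube or its force differs from the ideal one. Define
\begin{equation}
V_n=\tau_*\,\delta N_n-\zeta_n+\theta(E_{n+1})-\theta(E_n)-M_n .
\end{equation}
On a regular step, It\^o's formula gives $V_n=\gamma T\int\partial_v^2\Theta\,ds=O(T)$. Irregular steps contribute an exponentially small amount to $\EE V_n^2$. This follows from the Cauchy--Schwarz inequality, Eq.~\eqref{eq:irr}, and Eq.~\eqref{eq:moments} with $\beta<c_0/4$. Thus $\EE(V_n^2\mid E_n)=O(T^2)$. In the same way,
\begin{equation}
\EE(\zeta_n^2\mid E_n)=O(1),\qquad \EE_\Pi\zeta=\tau_*+o(1),\qquad
\EE_\Pi M^2=2\gamma T\,\tau_*\big[\,\overline{Z^2}+o(1)\big].
\label{eq:steps}
\end{equation}

Put $\bar V=\EE_\Pi V/\EE_\Pi\zeta=O(T)$. By the Poisson equation, the partial sums of $V_n-\bar V\zeta_n$ equal a bounded term plus a martingale whose increments $M_n'$ have mean square $O(T^2\ln^2T)$. Therefore
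\begin{equation}
\tau_*[N(S_m)-N(S_0)]-(1+\bar V)(S_m-S_0)=\sum_{n<m}(M_n+M_n')+\text{a bounded term}.
\end{equation}
Let $m$ be the first index with $S_m\ge t$, so that $m\le t+1$. Replacing $S_m$ by $t$ and $S_0$ by $0$ causes an error $O(t^{1/4})$ in root mean square, because the steps have bounded fourth moments at fixed $T$. Optional stopping and the ergodic theorem now give
\begin{equation}
\langle j\rangle=\frac{1+\bar V}{\tau_*},\qquad
\lim_{t\to\infty}\frac{\Var[N(t)]}{t}=\frac{\EE_\Pi(M+M')^2}{\tau_*^2\,\EE_\Pi\zeta}.
\end{equation}
Since $\EE_\Pi M'^2=o(T)$, Eq.~\eqref{eq:steps} yields Eq.~\eqref{eq:weak}. \hfill$\square$

\end{document}
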